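\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Fs}{\mathcal F^{\sharp}}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\TT}{\mathbb T}
\newcommand{\bm}{\mathbf m}
\newcommand{\bl}{\mathbf l}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Essential surjectivity of Schur--Weyl duality]{Essential surjectivity of quantum affine Schur--Weyl duality in types A and B}
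\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be of type $A^{(1)}_{N-1}$, $A^{(2)}_{N-1}$ or $B^{(1)}_{N/2}$, and let $\F$ be the duality functor from modules over the quiver Hecke algebra of type $A_\infty$ to the Hernandez--Leclerc category $\C^0_\g$. We prove that every module in $\C^0_\g$, semisimple or not, is the image under $\F$ of a finite-dimensional module, and that all extension groups in $\C^0_\g$ are extension groups over the quiver Hecke algebra. Graded modules do not suffice: a module of length two gives a negative answer to a question of Kashiwara, Kim and Oh. We also identify the category $\T_N$ through which $\F$ factors. It is a graded version of the category of modules in $\C^0_\g$ equipped with infinitely many commuting nilpotent endomorphisms, and not of $\C^0_\g$ itself.
\end{abstract}

\maketitle
\tableofcontents

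\section*{Introduction}

The finite-dimensional integrable modules over a quantum affine algebra $U_q'(\g)$ form a rigid tensor category which is far from semisimple. Schur--Weyl duality describes such modules by means of a simpler algebra. In type $A^{(1)}_{N-1}$ it is a functor on modules over the affine Hecke algebra of $GL_r$ (\cite{Che,GRV,CP96}), and Chari and Pressley proved that it is an equivalence onto the modules of degree $r$ when $r<N$. Kang, Kashiwara and Kim \cite{KKK} replaced the affine Hecke algebra by quiver Hecke algebras and constructed duality functors in every type. For those attached to Dynkin quivers and their generalizations, Fujita \cite{Fuj} and Naoi \cite{Nao} proved that one gets an equivalence onto a subcategory generated by finitely many fundamental modules.

There are three families for which a single duality functor reaches all the simple objects of the Hernandez--Leclerc category $\C^0_\g$. They are $A^{(1)}_{N-1}$ (\cite{KKK}), $A^{(2)}_{N-1}$ (\cite{KKKO}) and $B^{(1)}_{N/2}$ (\cite{KKO}). In each case the functor $\F$ is defined on graded modules over the quiver Hecke algebra $R$ of type $A_\infty$. It factors through a rigid tensor category $\T_N$, and it matches the simple objects of $\T_N$, up to grading shift, with those of $\C^0_\g$. These theorems determine Grothendieck rings, as do the later comparisons of characters in \cite{FHOO,FQ}. They leave open what $\F$ does to extensions. In particular, Kashiwara, Kim and Oh raised in \cite[\S2.4]{KKO} the question whether $\F$ is essentially surjective.

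\medskip
The main result of this paper is that $\F$ is essentially surjective once gradings are dropped: \emph{every module in $\C^0_\g$ is isomorphic to $\F(M)$ for a finite-dimensional nilpotent $R$-module $M$} (Theorem~\ref{th:main}). Nilpotent $R$-modules are modules over affine Hecke algebras of type $A$ (\cite{BK,Rou}), so this extends the surjectivity in the theorem of Chari and Pressley to all degrees and to all three families.

The proof gives a finer statement. We write down central elements $t_{a,r}$ ($a\in\Z$, $r\ge1$) of $R$, which act on $\F(M)$ by commuting nilpotent endomorphisms. We show that the pair $(\F(M),\{t_{a,r}\})$ is completely arbitrary. Moreover, the morphisms of $\T_N$, summed over all degrees, are exactly the homomorphisms commuting with the $t_{a,r}$ (Theorem~\ref{th:TN}). Hence $\T_N\to\C^0_\g$ is not full even when degrees are ignored. The two categories differ roughly as $\mathfrak{gl}_N$ differs from $\mathfrak{sl}_N$. The equations $t_{a,r}=0$ cut out a tensor subcategory of $\T_N$ which is a graded version of $\C^0_\g$.

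The duality also computes cohomology. For each weight $\beta$ there is an explicit $R(\beta)$-module $\nabla_\beta$ such that
\[
\Ext^i_{\C^0_\g}(\F(M),\one)\simeq\Ext^i_{R(\beta)}(M,\nabla_\beta)
\]
for all $i\ge0$ and all finite-dimensional nilpotent $M$ (Theorem~\ref{th:ext}). With the main theorem and rigidity, this expresses every extension group of $\C^0_\g$ through a single affine Hecke algebra computation. Finally, the question of \cite{KKO}, as it was posed for graded modules, has a negative answer (Theorem~\ref{th:no}).

\medskip
The plan of comparing two categories on their standard modules comes from \cite{Fuj,Nao}, and the homological input on the side of $R$ is due to Kato \cite{Kato} and Brundan, Kleshchev and McNamara \cite{BKM}. In type $B$, however, $\F$ does not send standard modules to Weyl modules. We overcome this by using rigidity to carry one tensor factor repeatedly around the others, which moves its spectral parameter arbitrarily far away. This is the cyclic move familiar from the quantum Knizhnik--Zamolodchikov equation, and the commutation property which allows it is of the kind called strongly unmixed in \cite{KKOP}. The passage from invariant vectors to arbitrary submodules follows the pattern of normal tensor functors (\cite{BrN}). Our results are limited to the three families above, since we rely on the functor $\F$ throughout.

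\medskip
Section~1 collects the known results that we use and introduces the central elements. Section~2 proves the main theorem. Section~3 treats extension groups, the category $\T_N$ and gradings.

\section{Quiver Hecke algebras of type $A_\infty$ and duality functors}

The base field $\kk$ is the algebraic closure of $\mathbb C(q)$.

\subsection{Standard modules}
Let $\mathsf Q$ be the root lattice of type $A_\infty$, with simple roots $\alpha_a=\epsilon_a-\epsilon_{a+1}$ ($a\in\Z$). For $\beta\in\mathsf Q^+$ let $R(\beta)$ be the quiver Hecke algebra with generators $e(\nu),x_k,\tau_k$ and with the parameters of \cite[\S2.2]{KKO}. Let $\N(\beta)$ be the category of finite-dimensional $R(\beta)$-modules on which the $x_k$ are nilpotent, and set $\N=\bigoplus_\beta\N(\beta)$. Let $\A$ be the category of finite-dimensional graded modules. Both are tensor categories under the convolution $\circ$, which is exact. Modules and isomorphisms are ungraded unless we say otherwise.

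The anti-automorphism of $R(\beta)$ fixing the generators gives a duality $M\mapsto M^*$ on $\N$. It fixes the simple modules and satisfies $(M\circ M')^*\simeq M'^*\circ M^*$ (\cite{LV}).

A \emph{segment} is a pair of integers $(a,b)$ with $a\le b$. Its length is $b-a+1$ and its weight is $\epsilon_a-\epsilon_{b+1}$. Let $L(a,b)_y$ be the space $\kk[y]$, on which $e(a,a+1,\dots,b)$ acts by $1$, every $x_k$ by $y$ and every $\tau_k$ by $0$. Set $L(a,b)=L(a,b)_y/yL(a,b)_y$. A \emph{multisegment} $\bm$ is a finite multiset of segments. We list it as $(a_1,b_1),\dots,(a_s,b_s)$ in decreasing lexicographic order and set
\begin{align*}
\oD(\bm)&=L(a_1,b_1)\circ\cdots\circ L(a_s,b_s),\\
\tD(\bm)&=L(a_1,b_1)_{y_1}\circ\cdots\circ L(a_s,b_s)_{y_s}.
\end{align*}
The module $\tD(\bm)$ is free over $\kk[y_1,\dots,y_s]$, and its fiber at the origin is $\oD(\bm)$. We write $\bm!$ for the product of the factorials of the multiplicities in $\bm$.

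The lexicographic order is a convex order on the positive roots, with cuspidal modules $L(a,b)$ and root modules $L(a,b)_y$. So the theory of standard modules takes the following form.

\begin{theorem}[{\cite{Kato,McN}, \cite[\S\S2--3]{BKM}}]\label{th:std}\hfill
\begin{enumerate}[{\rm(i)}]
\item The module $\oD(\bm)$ has a simple head $L(\bm)$, and these are the distinct simple objects of $\N$. For a suitable partial order on the multisegments of a given weight, the kernel of $\oD(\bm)\to L(\bm)$ has only composition factors $L(\bm')$ with $\bm'<\bm$.
\item There is a finitely generated graded module $\Delta(\bm)$ such that $\tD(\bm)\simeq\Delta(\bm)^{\oplus\bm!}$. If $\nabla(\bm)$ is its graded dual, then
\[
\Ext^i_{R}\bigl(\oD(\bm'),\nabla(\bm)\bigr)\simeq
\begin{cases}\kk&\text{if $i=0$ and $\bm'=\bm$,}\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

The formula in (ii) is the dual of the orthogonality between standard and proper costandard modules. It shows that the socle of $\nabla(\bm)$ is $L(\bm)$.

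The algebra $R(\beta)$ is finite over its center, a graded polynomial ring, and the modules of $\N(\beta)$ are the finitely generated ones supported at the origin. By the Artin--Rees lemma, injective hulls of such modules are again supported at the origin. Hence, for $M\in\N(\beta)$,
\begin{equation}\label{eq:colim}
\Ext^i_R(M,\nabla(\bm))=\varinjlim\Ext^i_{\N}(M,\nabla'),
\end{equation}
where $\nabla'$ runs over the finite-dimensional submodules of $\nabla(\bm)$.

\subsection{Quantum affine algebras}
From now on $\g$ is of type $A^{(1)}_{N-1}$ ($N\ge2$), $A^{(2)}_{N-1}$ ($N\ge3$) or $B^{(1)}_{N/2}$ ($N\ge4$ even). We write $U=U_q'(\g)$, and $\C=\C^0_\g$ for the Hernandez--Leclerc category as in \cite[\S1.6]{KKO}. It is closed under subquotients, extensions, tensor products and duals. We denote by $\Ext^i_\C$ its Yoneda extension groups and by $\one$ the trivial module. All the weights of an iterated extension of copies of $\one$ are zero, so such a module is a direct sum of copies of $\one$. In particular, $\Ext^1_\C(\one,\one)=0$.

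Let $\D S$ be the right dual of $S$, with evaluation $S\otimes\D S\to\one$ and coevaluation $\one\to\D S\otimes S$. Adjunction between exact functors gives
\begin{equation}\label{eq:rot}
\begin{aligned}
\Ext^i_\C(S\otimes X,\one)&\simeq\Ext^i_\C(X,\D S)\simeq\Ext^i_\C(X\otimes\D^2S,\one),\\
\Ext^i_\C(\one,X\otimes S)&\simeq\Ext^i_\C(\D S,X)\simeq\Ext^i_\C(\one,\D^2S\otimes X).
\end{aligned}
\end{equation}
The functor $\D^2$ is the shift of the spectral parameter by an element of infinite order. So, for a simple module $S\not\simeq\one$, the modules $\D^{2j}S$ ($j\in\Z$) have distinct Drinfeld polynomials.

We need the following properties of local Weyl modules (\cite{CP01,Kas,BN}; see \cite[\S3]{Nao} for an account in all affine types).

\begin{prop}\label{pr:weyl}
For each simple $X\in\C$ there is a module $W(X)\in\C$ whose quotients include $X$ and every finite-dimensional $\ell$-highest weight module with head $X$. The class of $W(X)$ in the Grothendieck ring is a product of classes of fundamental modules in $\C$, and $W(\D^2X)\simeq\D^2W(X)$.
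\end{prop}

\subsection{The duality functors}
A segment is \emph{short}, \emph{full} or \emph{long} according as its length is $<N$, $=N$ or $>N$. A multisegment is \emph{long} if it contains a long segment, \emph{full} if all its segments are full, and \emph{ordinary} in the remaining cases. The empty multisegment is full. Set $L_a=L(a,a+N-1)$. The weights $\gamma_a=\epsilon_a-\epsilon_{a+N}$ of these modules are linearly independent, so there is at most one full multisegment of each weight.

The duality functor has the form $\F(M)=\widehat V^{\otimes\beta}\otimes_{R(\beta)}M$, where $\widehat V^{\otimes\beta}$ is a $(U,R(\beta))$-bimodule made of completed tensor products of affinizations of fundamental modules. We take the bimodules of \cite[\S4]{KKK}, \cite{KKKO} and \cite[\S2]{KKO} for the three types, with the duality coefficients chosen there. These papers prove the following.

\begin{theorem}\label{th:known}
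The functor $\F$ is exact on graded modules and gives a tensor functor $\A\to\C$.
\begin{enumerate}[{\rm(i)}]
\item The module $\F(L(\bm))$ is zero if $\bm$ is long and simple otherwise. Every simple module in $\C$ arises in this way. For $\bm,\bm'$ not long, $\F(L(\bm))\simeq\F(L(\bm'))$ if and only if $\bm$ and $\bm'$ have the same short segments, counted with multiplicity.
\item Let $\T_N$ be the category obtained from the quotient $\A/\operatorname{Ker}\F$ by identifying the objects $L_a$ with the unit object. It is a rigid abelian tensor category. Its simple objects are the $q^nL(\bm)$ with $n\in\Z$ and all segments of $\bm$ short, and they are pairwise non-isomorphic. The functor $\F$ factors through an exact tensor functor $\tF\colon\T_N\to\C$.
\end{enumerate}
\end{theorem}

Here $q$ denotes the grading shift. By construction, a morphism $M\to M'$ in $\T_N$ is represented by a morphism $M\circ L\to M'\circ L'$ in $\A/\operatorname{Ker}\F$, up to a grading shift, where $L$ and $L'$ are convolution products of the $L_a$.

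The formula for $\F$ makes sense without gradings. The simple objects of $\N$ are gradable, so $\operatorname{Tor}_1^{R(\beta)}(\widehat V^{\otimes\beta},-)$ vanishes on them and hence on $\N(\beta)$. The map $\F(M)\otimes\F(M')\to\F(M\circ M')$ comes from a map of bimodules, and it is bijective on $\N$ by induction on length. Thus
\[
\F\colon\N\to\C
\]
is an exact tensor functor. For a submodule $M'\subset M$ we regard $\F(M')$ as a submodule of $\F(M)$.

Let $(a,b)$ be short. The surjection $L(a,b)\circ L(b+1,a+N-1)\to L_a$ gives a non-zero invariant pairing between two simple $U$-modules. Therefore
\begin{equation}\label{eq:dual}
\D\F(L(a,b))\simeq\F(L(b+1,a+N-1)),\qquad
\D^2\F(L(a,b))\simeq\F(L(a+N,b+N)).
\end{equation}

We call the class of $\beta$ in $\mathsf Q/\bigoplus_a\Z\gamma_a$ the \emph{degree} of $\beta$. By Theorem~\ref{th:known}\,(i), a simple module $\F(L(\bm))$ has a well-defined degree, namely that of the weight of $\bm$. All the composition factors of a tensor product of simple modules have degree equal to the sum of the degrees. The degree of $\F(L(a,b))$ is non-zero when $(a,b)$ is short.

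\subsection{Central elements}
For $a\in\Z$ and $r\ge1$, consider the central elements
\[
p_{a,r}=\sum_\nu\ \sum_{k:\,\nu_k=a}x_k^r\,e(\nu),\qquad d_{a,r}=p_{a,r}-p_{a-1,r}
\]
of $R(\beta)$. We define
\[
t_{a,r}=\begin{cases}\ \ \sum_{j\ge0}d_{a-jN,r}&\text{if $a<0$,}\\[.5ex]-\sum_{j\ge1}d_{a+jN,r}&\text{if $a\ge0$,}\end{cases}
\qquad
c_r=\sum_{j\in\Z}d_{jN,r}.
\]
These sums are finite for each $\beta$. Each of these elements $z$ is homogeneous of degree $2r$, is fixed by the anti-automorphism, and acts on $M\circ M'$ as $z\circ1+1\circ z$. On $L(b,b+N-1)_y$ the element $d_{a,r}$ acts by $(\delta_{a,b}-\delta_{a,b+N})y^r$. Hence
\begin{equation}\label{eq:t}
t_{a,r}=\delta_{a,b}\,y^r\quad\text{and}\quad c_r=0\qquad\text{on }L(b,b+N-1)_y.
\end{equation}
They all act by zero on simple modules and on the modules $\oD(\bm)$. We use the same letters for the endomorphisms induced on $\F(M)$. We say that an element is \emph{killed by $t$} if it is killed by all the $t_{a,r}$.

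Let $\TT=\kk[t_{a,r}\mid a\in\Z,\ r\ge1]$. Let $\C[t]$ be the category of modules $X\in\C$ with an action of $\TT$ by $U$-endomorphisms, such that every $t_{a,r}$ is nilpotent and almost all of them are zero. It is a rigid abelian tensor category, where $t_{a,r}$ acts on a tensor product by $t_{a,r}\otimes1+1\otimes t_{a,r}$. Its simple objects are the simple modules of $\C$, killed by $t$. The functor $\F$ lifts to an exact tensor functor
\[
\Fs\colon\N\to\C[t].
\]
For $X$ in $\C$ or $\C[t]$, we denote by $X^0\in\C[t]$ the $U$-module $X$ with all the $t_{a,r}$ acting by zero.

\section{Essential surjectivity of the duality functor}

\subsection{A vanishing theorem}

\begin{lemma}\label{le:far}
Let $X\in\C$, and let $S\in\C$ be a simple module of non-zero degree. For $i=0,1$ and all sufficiently large $j$ we have
\[
\Ext^i_\C(X,\D^jS)=\Ext^i_\C(\D^jS,X)=0.
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is simple. Then $X\not\simeq\D^jS$ for large $j$, which settles $i=0$.

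Let $0\to X_2\to E\to X_1\to0$ be a non-split extension of non-isomorphic simple modules with highest weights $\lambda_2$ and $\lambda_1$. We claim that $X_2$ is a composition factor of $W(X_1)$, or $\D X_1$ is a composition factor of $W(\D X_2)$.

Suppose that $\lambda_2\not>\lambda_1$. The $\ell$-highest weight of $X_1$ does not occur in $X_2$: if it did, we would have $\lambda_1=\lambda_2$ and then $X_1\simeq X_2$. So the corresponding $\ell$-weight space of $E$ is a line. No weight of $E$ is greater than $\lambda_1$, so this line is spanned by an $\ell$-highest weight vector. It generates $E$, since the extension does not split. Thus $E$ is a quotient of $W(X_1)$. If $\lambda_2>\lambda_1$, the same argument applies to $0\to\D X_1\to\D E\to\D X_2\to0$. This proves the claim.

Assume now that one of the two groups with $i=1$ is non-zero for infinitely many $j$. The modules $W(X)$ and $W(\D X)$ have only finitely many composition factors. So, by the claim, $X$ or $\D X$ is a composition factor of $W(\D^jS)$ for infinitely many $j$. The composition factors of these modules are obtained from those of $W(S)$ and $W(\D S)$ by applying powers of $\D^2$. By Proposition~\ref{pr:weyl}, the factors of $W(S)$ and $W(\D S)$ have degree $\pm\deg S\ne0$, so none of them is $\one$. Hence a given simple module can occur for only finitely many $j$, a contradiction.
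\end{proof}

\begin{prop}\label{pr:van}
If $\bm$ is ordinary, then for $i=0,1$ we have
\[
\Ext^i_\C\bigl(\F(\oD(\bm)),\one\bigr)=0\qquad\text{and}\qquad\Ext^i_\C\bigl(\one,\F(\oD(\bm)^*)\bigr)=0.
\]
\end{prop}

\begin{proof}
Since $\F(L_a)\simeq\one$, we may assume that all the segments of $\bm$ are short. Write $\F(\oD(\bm))\simeq S\otimes X$ with $S=\F(L(a_1,b_1))$. For every $k$ we have $b_k\le a_k+N-2\le a_1+N-2$. So, for $j\ge1$, the segment $(a_1+jN,b_1+jN)$ neither meets nor is adjacent to $(a_k,b_k)$, and the two corresponding modules commute under convolution. By \eqref{eq:dual} this gives
\[
X\otimes\D^{2j}S\simeq\D^{2j}S\otimes X\qquad(j\ge1).
\]
Using this and the first line of \eqref{eq:rot} alternately, we obtain
\[
\Ext^i_\C(S\otimes X,\one)\simeq\Ext^i_\C(\D^{2j}S\otimes X,\one)\simeq\Ext^i_\C(X,\D^{2j+1}S)
\]
for every $j\ge0$. The last group vanishes for large $j$ by Lemma~\ref{le:far}.

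Similarly $\F(\oD(\bm)^*)\simeq X'\otimes S$, where $X'$ has the factors of $X$ in reverse order. The second line of \eqref{eq:rot} gives $\Ext^i_\C(\one,X'\otimes S)\simeq\Ext^i_\C(\D^{2j+1}S,X')$ for every $j\ge0$, and we conclude in the same way.
\end{proof}

\subsection{Comparison in low degrees}\label{ss:comp}
If $\beta$ is the weight of a full multisegment $\bl$, we set $\nabla_\beta=\nabla(\bl)$. Otherwise we set $\nabla_\beta=0$. Let $\nabla_\beta^t\subset\nabla_\beta$ be the submodule of vectors killed by $t$.

\begin{lemma}\label{le:nabla}
Let $\beta$ be the weight of a full multisegment $\bl$. Then $U$ acts trivially on $\F(\nabla_\beta)$, and the $c_r$ act by zero on $\nabla_\beta$. The module $\nabla^t_\beta$ is finite-dimensional and $\F(\nabla^t_\beta)\simeq\one$.
\end{lemma}

\begin{proof}
All the composition factors of $\nabla_\beta$ occur in $\oD(\bl)$, and $\F(\oD(\bl))\simeq\one$. This gives the first assertion. The second follows from \eqref{eq:t}.

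By \eqref{eq:t}, $t_{a,r}$ acts on $\tD(\bl)$ as the $r$-th power sum of the variables $y_k$ with $a_k=a$. These power sums generate an ideal of codimension $\bl!$ in $\kk[y_1,\dots,y_s]$. So $\tD(\bl)/\sum t_{a,r}\tD(\bl)$ is filtered by $\bl!$ copies of $\oD(\bl)$. By Theorem~\ref{th:std}\,(ii), the module $\Delta(\bl)/\sum t_{a,r}\Delta(\bl)$ is finite-dimensional and its image under $\F$ has dimension one. Its dual is $\nabla^t_\beta$, which has the same composition factors.
\end{proof}

For such $\beta$, fix a linear form $\theta\colon\F(\nabla_\beta)\to\one$ which is non-zero on $\F(\nabla_\beta^t)$. It is $U$-linear by the lemma. Applying $\F$ to \eqref{eq:colim} and composing with $\theta$, we get a morphism of $\delta$-functors on $\N(\beta)$:
\[
\kappa^i_M\colon\Ext^i_R(M,\nabla_\beta)\longrightarrow\Ext^i_\C(\F(M),\one).
\]
For the other weights, $\kappa^i_M$ is the zero map from the zero space.

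\begin{lemma}\label{le:dev}
Let $i\ge1$. Assume that $\Ext^j_\C(\F(\oD(\bm)),\one)=0$ for $1\le j\le i$ and all $\bm$ of weight $\beta$. Then $\kappa^j_M$ is bijective for all $j\le i$ and all $M\in\N(\beta)$.
\end{lemma}

\begin{proof}
Call $M$ \emph{good} if $\kappa^j_M$ is bijective for $j\le i$ and injective for $j=i+1$. We first check that every $\oD(\bm)$ is good. In positive degrees this follows from Theorem~\ref{th:std}\,(ii) and the assumption. In degree zero both sides vanish if $\bm$ is long or ordinary, by Proposition~\ref{pr:van}. If $\bm$ is full, both sides have dimension one. The non-zero map $\oD(\bm)\to\nabla_\beta$ has image $L(\bm)\subset\nabla^t_\beta$, and $\theta$ does not vanish on $\F(L(\bm))=\F(\nabla^t_\beta)$. So $\kappa^0$ is bijective.

Let $0\to M'\to M\to M''\to0$ be exact, with $M'$ good. The five lemma shows that $M$ is good if and only if $M''$ is good. By Theorem~\ref{th:std}\,(i) and induction on the order, all the simple modules are good. Hence all modules are good.
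\end{proof}

\begin{prop}\label{pr:low}
Let $M\in\N(\beta)$.
\begin{enumerate}[{\rm(i)}]
\item The maps $\kappa^0_M$ and $\kappa^1_M$ are bijective.
\item Every $U$-linear map $\psi\colon\F(M)\to\one$ satisfies $\psi c_r=0$.
\item The morphisms $\Fs(M)\to\one$ in $\C[t]$ are the maps $\theta\F(f)$ with $f\colon M\to\nabla^t_\beta$. The kernel of each of them is $\F(K)$ for a submodule $K\subset M$.
\item If $v\in\F(M)$ is $U$-invariant and killed by $t$, then $\kk v=\F(K)$ for a submodule $K\subset M$.
\end{enumerate}
\end{prop}

\begin{proof}
The assumption of Lemma~\ref{le:dev} holds for $i=1$, by Proposition~\ref{pr:van} and $\Ext^1_\C(\one,\one)=0$. This proves (i).

By (i), a $U$-linear map $\psi$ is $\theta\F(f)$ for a unique $f\colon M\to\nabla_\beta$. For a central element $z$, the map $\psi z$ corresponds to $zf$. So (ii) follows from Lemma~\ref{le:nabla}, and $\psi$ is a morphism in $\C[t]$ exactly when $f$ takes its values in $\nabla^t_\beta$. Since $\theta$ is injective on $\F(\nabla^t_\beta)$, we then have $\operatorname{Ker}\psi=\F(\operatorname{Ker}f)$. This proves (iii).

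The arguments of this subsection use only four properties of $\F$. It is exact, it sends $L(\bm)$ to $0$ or $\one$ when $\bm$ is long or full, $\one$ is simple without self-extensions, and the first vanishing of Proposition~\ref{pr:van} holds. The functor $M\mapsto\F(M^*)$ from $\N$ to the opposite category of $\C$ has the same properties, thanks to the second vanishing. Statement (iii) for this functor is (iv).
\end{proof}

\subsection{Submodules}
The next proposition turns these statements on invariants into a statement on arbitrary submodules.

\begin{prop}\label{pr:sub}
Let $M\in\N(\beta)$ and let $X$ be a subobject of $\Fs(M)$ in $\C[t]$. There exist a module $W\in\N$ of a single weight with $\F(W)\simeq\one$, and a submodule $M'\subset W\circ M$, such that $\F(M')=\F(W)\otimes X$.
\end{prop}

\begin{proof}
We argue by induction on the length of $X$, the case $X=0$ being clear. Let $X_1\subset X$ be a simple subobject. By Theorem~\ref{th:known}\,(i) there are simple modules $S,S'\in\N$ with $\F(S)\simeq X_1$ and $\F(S')\simeq\D X_1$.

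The coevaluation gives an invariant vector
\[
v\in\D X_1\otimes X_1\subset\F(S'\circ M).
\]
It is killed by $t$, because $S'$ and $X_1$ are. By Proposition~\ref{pr:low}\,(iv), $\kk v=\F(K)$ for some $K\subset S'\circ M$. The evaluation is a morphism $\Fs(S\circ S')\to\one$. By Proposition~\ref{pr:low}\,(iii), it can be identified with $\F(\pi)$ for a quotient map $\pi\colon S\circ S'\to W_1$ with $\F(W_1)\simeq\one$. Let $M_1$ be the image of the composite
\[
S\circ K\longrightarrow S\circ S'\circ M\xrightarrow{\ \pi\circ1\ }W_1\circ M.
\]
The zigzag identity for evaluation and coevaluation gives $\F(M_1)=\F(W_1)\otimes X_1$.

We have $\Fs(W_1)\simeq\one$ in $\C[t]$, so $X/X_1$ is a subobject of $\Fs\bigl((W_1\circ M)/M_1\bigr)$. By induction it comes from a submodule of $W_2\circ\bigl((W_1\circ M)/M_1\bigr)$. We take $W=W_2\circ W_1$, and we let $M'$ be the inverse image of this submodule.
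\end{proof}

We say that an object of $\C[t]$ \emph{lifts} if it is isomorphic to $\Fs(M)$ for some $M\in\N$.

\begin{corollary}\label{co:sub}
Subquotients of objects that lift also lift. For $M\in\N$, every subobject of $\Fs(M)$ is stable under the $c_r$.
\end{corollary}

\begin{proof}
If $\F(W)\simeq\one$, the nilpotent operators $t_{a,r}$ and $c_r$ vanish on $\F(W)$. So $\F(W\circ M)\simeq\F(M)$ compatibly with all these operators. By convolving the weight components of $M$ with products of the $L_a$, we may therefore assume that their weights have distinct degrees. The images of these components have no composition factor in common, so every subobject of $\Fs(M)$ decomposes accordingly. Now apply Proposition~\ref{pr:sub} to each component.
\end{proof}

For an ideal $I\subset\TT$, let $B_I$ be the dual of $\TT/I$, with the trivial action of $U$ and with $(t_{a,r}\phi)(p)=\phi(t_{a,r}p)$. Let $\sigma$ be the automorphism $t_{a,r}\mapsto-t_{a,r}$ of $\TT$. If $X\in\C[t]$ has annihilator $I\subset\TT$, we have monomorphisms in $\C[t]$
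\begin{equation}\label{eq:emb}
\begin{aligned}
X&\longrightarrow X^0\otimes B_I,&\quad x&\longmapsto(p\mapsto px),\\
X^0&\longrightarrow X\otimes B_{\sigma(I)},&\quad x&\longmapsto(p\mapsto\sigma(p)x).
\end{aligned}
\end{equation}

\begin{lemma}\label{le:forget}
Every object of $\C[t]$ on which $U$ acts trivially lifts. More generally, $X\in\C[t]$ lifts if its underlying $U$-module is a subquotient of $\F(M)$ for some $M\in\N$.
\end{lemma}

\begin{proof}
Give $t_{a,r}$ the degree $r$. Let $I_n\subset\TT$ be the ideal generated by the $t_{a,r}$ with $|a|>n$ and by the monomials of degree $>n$. An object with trivial $U$-action is a quotient of a direct sum of copies of $\TT/I_n$, for large $n$.

Consider the convolution product of $n$ copies of $L(a,a+N-1)_y/(y^{n+1})$ for each $a$ with $|a|\le n$. By \eqref{eq:t}, its image under $\Fs$ is a truncated polynomial ring in variables $y_{a,1},\dots,y_{a,n}$, on which $U$ acts trivially and $t_{a,r}$ acts by $\sum_jy_{a,j}^r$. Pass to the quotient by all the monomials of degree $>n$. The first $n$ power sums in $n$ variables are algebraically independent, so the $\TT$-submodule generated by $1$ in this quotient is $\TT/I_n$. Corollary~\ref{co:sub} now gives the first assertion.

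Together with \eqref{eq:emb} and Corollary~\ref{co:sub}, this shows that an object $X$ lifts if and only if $X^0$ does. If the $U$-module $X$ is a subquotient of $\F(M)$, then $X^0$ is a subquotient of $\F(M)^0$. The latter lifts because $\Fs(M)$ does. Hence $X^0$ and $X$ lift.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
The functor $\Fs\colon\N\to\C[t]$ is essentially surjective. Every morphism in $\C[t]$ is isomorphic to $\Fs(f)$ for a morphism $f$ in $\N$. In particular, every module in $\C^0_\g$ is isomorphic to $\F(M)$ for some $M\in\N$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:forget}, the first assertion follows once every $X\in\C$ is a subquotient of a module in the image of $\F$. We prove this by induction on the length of $X$.

Let $X_1\subset X$ be simple, and choose $S,S'\in\N$ with $\F(S)\simeq X_1$ and $\F(S')\simeq\D X_1$. By induction and Lemma~\ref{le:forget}, $X/X_1\simeq\F(M)$ for some $M$. Push out the exact sequence
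\[
0\to X_1\otimes\D X_1\to X\otimes\D X_1\to\F(M\circ S')\to0
\]
along the evaluation. We get an extension
\[
0\to\one\to X'\to\F(M\circ S')\to0.
\]
By Proposition~\ref{pr:low}\,(i), applied to each weight component, this extension is a push-out of the image under $\F$ of an exact sequence $0\to\nabla'\to Y\to M\circ S'\to0$ in $\N$. So $X'$ is a quotient of $\F(Y)\oplus\one$.

The coevaluation gives a map
\[
X\to X\otimes\D X_1\otimes X_1\to X'\otimes X_1.
\]
It sends $X_1$ isomorphically onto $\one\otimes X_1$. The induced map $X/X_1\to(X/X_1)\otimes\D X_1\otimes X_1$ is injective. So $X$ embeds in $X'\otimes X_1$, which is a quotient of $\F\bigl((Y\circ S)\oplus S\bigr)$. This proves the first assertion.

Let $\varphi\colon\Fs(M)\to\Fs(M')$ be a morphism. As in the proof of Corollary~\ref{co:sub}, we can treat each degree separately and convolve with products of the $L_a$. So we may assume that $M$ and $M'$ have the same weight. Apply Proposition~\ref{pr:sub} to the graph of $\varphi$ in $\Fs(M\oplus M')$. We get a submodule $Y\subset(W\circ M)\oplus(W\circ M')$. Its first projection becomes an isomorphism under $\Fs$, and its second projection $f\colon Y\to W\circ M'$ becomes $\varphi$.
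\end{proof}

\section{Extension groups and gradings}

\subsection{Extension groups}

\begin{theorem}\label{th:ext}
For every $\beta$, every $M\in\N(\beta)$ and every $i\ge0$, the map
\[
\kappa^i_M\colon\Ext^i_{R(\beta)}(M,\nabla_\beta)\longrightarrow\Ext^i_\C(\F(M),\one)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Write $E^i(M)$ for the left-hand side. We begin by showing that
\begin{equation}\label{eq:null}
E^i(W\circ\oD(\bm))=0\quad\text{if $i>0$ and $W$ has a single weight with $\F(W)\simeq\one$.}
\end{equation}
If $\bm'$ is long, all the composition factors of $\oD(\bm')$ are long. By Theorem~\ref{th:std} and induction on the order, $E^*$ vanishes on every module killed by $\F$. Write $M\approx M'$ if $M$ and $M'$ are joined by a chain of maps, in either direction, which $\F$ sends to isomorphisms. This relation is compatible with convolution, and it implies $E^*(M)\simeq E^*(M')$.

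If $\F(M)$ is simple, then $M\approx L(\bm')$, where $L(\bm')$ is the only composition factor of $M$ not killed by $\F$. By Theorem~\ref{th:known}\,(i), $\bm'$ is determined by $\F(M)$ and the weight of $M$. It follows that $W\approx\oD(\bl)$ for a full $\bl$, and that $L_a\circ L(b,c)\approx L(b,c)\circ L_a$ for all $a,b,c$. Hence $W\circ\oD(\bm)\approx\oD(\bl+\bm)$, where $\bl+\bm$ is the union of the two multisets. So \eqref{eq:null} follows from Theorem~\ref{th:std}\,(ii).

We now use induction on $i$, the cases $i\le1$ being Proposition~\ref{pr:low}. Let $i\ge2$, and assume that $\kappa^j$ is bijective for $j<i$ and all weights. By Lemma~\ref{le:dev}, it suffices to show that every $\xi\in\Ext^i_\C(\F(\oD(\bm)),\one)$ is zero.

Like any Yoneda class of positive degree, $\xi$ is killed by an epimorphism $X\to\F(\oD(\bm))$ in $\C$. Since $\oD(\bm)$ is killed by $t$, this is an epimorphism $X^0\to\Fs(\oD(\bm))$ in $\C[t]$. We may discard the summands of $X^0$ of degree different from that of $\bm$. The proof of Theorem~\ref{th:main} then shows that the epimorphism is $\F(f)$ for a map
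\[
f\colon Y\to W\circ\oD(\bm)
\]
between modules of a single weight, with $\F(W)\simeq\one$.

Let $K$ and $Y'$ be the kernel and the image of $f$. Then $Y'\approx W\circ\oD(\bm)$, so $E^i(Y')=0$ by \eqref{eq:null}. The class $\xi\in\Ext^i_\C(\F(Y'),\one)$ vanishes on $\F(Y)$, so it is the image of a class in $\Ext^{i-1}_\C(\F(K),\one)$ under the connecting map. By induction that class comes from $E^{i-1}(K)$. Since $\kappa$ commutes with the connecting maps, $\xi$ comes from $E^i(Y')=0$.
\end{proof}

\begin{corollary}
Let $X,X'\in\C$, and choose $M=\bigoplus_\beta M_\beta\in\N$ with $\F(M)\simeq X\otimes\D X'$. Then
\[
\Ext^i_\C(X,X')\simeq\bigoplus_\beta\Ext^i_{R(\beta)}(M_\beta,\nabla_\beta)\qquad(i\ge0).
\]
The space $\bigoplus_i\Ext^i_\C(X,X')$ is finite-dimensional, and $\Ext^i_\C(\one,\one)=0$ for $i>0$.
\end{corollary}

\begin{proof}
The module $M$ exists by Theorem~\ref{th:main}. The formula follows from \eqref{eq:rot} and Theorem~\ref{th:ext}. The total extension space is finite-dimensional for the modules $\oD(\bm)$, hence for all $M_\beta$ by induction on the order. The last assertion is the case $\beta=0$.
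\end{proof}

\subsection{The category $\T_N$}
Homomorphisms of $R$-modules commute with the $t_{a,r}$, and $\Fs(L_a)$ is the unit object of $\C[t]$. By the description of morphisms following Theorem~\ref{th:known}, $\tF$ therefore lifts to an exact tensor functor $\tF^\sharp\colon\T_N\to\C[t]$.

\begin{theorem}\label{th:TN}
For $M,M'\in\T_N$, the functor $\tF^\sharp$ induces an isomorphism
\[
\bigoplus_{n\in\Z}\Hom_{\T_N}(M,q^nM')\xrightarrow{\ \sim\ }\Hom_{\C[t]}\bigl(\tF^\sharp(M),\tF^\sharp(M')\bigr).
\]
\end{theorem}

\begin{proof}
Both categories are rigid, and a tensor functor preserves duals. So we may assume that $M'=\one$ and that $M$ is a graded module of a single weight $\beta$.

By Proposition~\ref{pr:low}\,(iii), every morphism $\Fs(M)\to\one$ is $\theta\F(f)$ for some $f\colon M\to\nabla^t_\beta$, and $f$ is a sum of homogeneous maps. The graded module $\nabla^t_\beta$, if non-zero, is isomorphic in $\T_N$ to a grading shift of $\one$. This proves surjectivity.

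For injectivity, take non-zero morphisms $f_n\colon M\to q^n\one$ for finitely many distinct $n$. The objects $q^n\one$ are simple and pairwise non-isomorphic, so the map $M\to\bigoplus_nq^n\one$ is an epimorphism. It remains one after applying the exact functor $\tF$. Hence the maps $\tF(f_n)$ are linearly independent.
\end{proof}

For example, $M=L(0,N-1)_y/(y^2)$ has $\F(M)\simeq\one\oplus\one$, and $t_{0,1}$ acts on it by a non-zero nilpotent matrix. The endomorphisms of $M$ in $\T_N$, in all degrees, form a space of dimension $2$, whereas those of the $U$-module $\F(M)$ form a space of dimension $4$. So $\tF$ is not full even when degrees are ignored. The next corollary removes this defect.

\begin{corollary}
Let $\T_N^0\subset\T_N$ be the full subcategory of objects whose image under $\tF^\sharp$ is killed by $t$. It contains all the simple objects and is closed under subquotients, tensor products and duals. For $M,M'\in\T^0_N$ we have
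\[
\bigoplus_{n\in\Z}\Hom_{\T_N}(M,q^nM')\simeq\Hom_U\bigl(\tF(M),\tF(M')\bigr),
\]
and every module in $\C$ is a quotient of $\tF(M)$ for some $M\in\T_N^0$.
\end{corollary}

\begin{proof}
Only the last assertion does not follow at once from Theorem~\ref{th:TN}. Given $X\in\C$, choose $Y\in\N$ with $\Fs(Y)\simeq X^0$. We may replace $Y$ by $Y/\sum t_{a,r}Y$. Then $Y$ is a quotient of a direct sum of modules $R(\beta)/J$, where $J$ is the ideal generated by the $t_{a,r}$ and by a large power of the augmentation ideal of the center. These modules are graded, finite-dimensional and killed by $t$.
\end{proof}

\subsection{A module which does not come from a graded module}
In contrast with the $t_{a,r}$, the operators $c_r$ depend only on the $U$-module structure.

\begin{lemma}\label{le:c}
For $M,M'\in\N$, every $U$-linear map $\F(M)\to\F(M')$ commutes with the $c_r$.
\end{lemma}

\begin{proof}
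Set $X=\Fs(M\oplus M')$, and let $\Gamma\subset X$ be the graph of the map. We must show that $\Gamma$ is stable under $c_r$. Let $\iota\colon X^0\to X\otimes B$ be the second monomorphism in \eqref{eq:emb}. By Lemma~\ref{le:forget}, $B\simeq\Fs(Y)$ for some $Y\in\N$. All the linear forms on $B$ are $U$-linear, so $c_r$ vanishes on $B$ by Proposition~\ref{pr:low}\,(ii).

Hence $c_r$ acts on $X\otimes B\simeq\Fs\bigl((M\oplus M')\circ Y\bigr)$ as $c_r\otimes1$. Since $c_r$ commutes with $\TT$, it commutes with $\iota$. Now $\iota(\Gamma)$ is a subobject in $\C[t]$, so it is stable under $c_r$ by Corollary~\ref{co:sub}. Therefore so is $\Gamma$.
\end{proof}

\begin{theorem}\label{th:no}
The functor $\F\colon\A\to\C^0_\g$ on graded modules is not essentially surjective. More precisely, some self-extension of the simple module $\F(L(0,0))^{\otimes2}$ is not isomorphic to $\F(M)$ for any $M\in\A$.
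\end{theorem}

\begin{proof}
The algebra $R(2\alpha_0)$ is the nil-Hecke algebra. It acts on $\kk[x_1,x_2]$, and its center is the polynomial ring in $c_1=x_1+x_2$ and $c_2=x_1^2+x_2^2$. Set
\[
M_0=\kk[x_1,x_2]\big/(c_1^2,\ c_2-c_1).
\]
This is a nilpotent module, and a self-extension of the simple module $L(0,0)\circ L(0,0)$. The endomorphisms $c_1$ and $c_2$ of $M_0$ coincide, and their image is this simple module. So $c_1=c_2\ne0$ on $\F(M_0)$.

Suppose that $\F(M_0)\simeq\F(M)$ with $M$ graded. By Lemma~\ref{le:c}, $c_1=c_2\ne0$ on $\F(M)$ as well. Let $K$ be the largest submodule of $M$ killed by $\F$. It is characterized by its composition factors, so it is stable under the action of $\kk^\times$ given by the grading. Thus $K$ is graded. We have $(c_1-c_2)M\subset K$, and $c_1,c_2$ are homogeneous of different degrees. Hence $c_1M\subset K$, that is, $c_1=0$ on $\F(M)$. This is a contradiction.
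\end{proof}

\end{document}
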